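\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\hb}[1]{\widehat{\overline{#1}}}
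\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Inf}{Inf}

\title{The local Langlands correspondence for disconnected reductive groups as a consequence of the connected case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that any local Langlands correspondence for connected reductive $p$-adic groups which is functorial and compatible with character twists and products extends to the bijection conjectured by Kaletha for disconnected groups $G\rtimes A$, provided that the simple factors of $G$ are absolutely simple. This holds for all irreducible representations, all rigid inner twists, all finite groups $A$ and all $p$. For arbitrary $G$ we give a formula for the obstruction, to which only Weil restrictions contribute. The same hypotheses imply the multiplicity formula conjectured by Adler--Prasad and Solleveld. The connected correspondence is a hypothesis throughout.
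\end{abstract}

\tableofcontents

\section{Introduction}

The local Langlands correspondence is usually stated for connected reductive groups, but disconnected groups appear as soon as one tries to construct it. They come from centralizers of inertia on the Galois side and from normalizers of Levi subgroups on the group side. Kaletha \cite{Kal22} has extended the conjecture to groups $\widetilde G=G\rtimes A$, where $G$ is connected and quasi-split over a $p$-adic field $F$, and the finite group $A$ preserves a pinning. Let us recall where the difficulty lies.

Suppose that an irreducible representation $\pi$ of a rigid inner twist $G_z(F)$ corresponds to an enhanced L-parameter $(\phi,\rho)$. If the correspondence is equivariant, both have the same stabilizer in $A$. By Clifford theory, the representations of $\widetilde G_z(F)$ above $\pi$ are classified by projective representations of this stabilizer, and so are the enhancements above $\rho$. The conjecture requires the two 2-cocycles to be cohomologous, although their definitions are unrelated. This has been proved for tori \cite{Kal22}, for discrete parameters of real groups \cite{KM26}, and for essentially unipotent supercuspidal representations \cite{Fuj26}. In the last paper, Fujii first establishes formal properties of the connected correspondence, and then computes the cocycles from an explicit description of the representations. Our aim is to show that the formal properties alone force the equality, for every irreducible representation.

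\begin{theorem}[Corollary \ref{cor:main}]\label{main1}
Suppose that we are given a local Langlands correspondence for connected reductive groups over $F$ and their rigid inner twists, with the following properties:
\begin{itemize}
\item It is functorial for pinned homomorphisms with abelian kernel and cokernel (Condition \ref{cond:f}).
\item It commutes with character twists (Condition \ref{cond:t}).
\item It commutes with direct products (Condition \ref{cond:p}).
\end{itemize}
Let $\widetilde G=G\rtimes A$ satisfy the following:
\begin{quote}
$(\ast)$ The stabilizer in $A$ of each $F$-simple factor of $G_\sco$ acts on that factor through a group whose Sylow subgroups are cyclic.
\end{quote}
Then for every rigid inner twist $z$ of $G$ there is a bijection
\[
\Irr(\widetilde G_z(F))\xrightarrow{\sim}\Phi_\mathrm{e}(\widetilde G;[z]);\quad \widetilde\pi\mapsto[\phi_{\widetilde\pi},\rho_{\widetilde\pi}].
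\]
A representation $\pi\in\Irr(G_z(F))$ occurs in $\widetilde\pi$ if and only if, up to conjugacy, $\phi_\pi=\phi_{\widetilde\pi}$ and $\rho_\pi$ occurs in $\rho_{\widetilde\pi}$. The two multiplicities are then equal.
\end{theorem}

The pinned automorphisms of an absolutely simple group form a subgroup of $S_3$. Hence $(\ast)$ holds for every $A$ when the simple factors are absolutely simple, for example when $G_\der$ is split. There is no restriction on the center of $G$, on the way $A$ permutes the factors, or on $p$. Without $(\ast)$, Theorem \ref{thm:formula} writes the difference of the two cocycles as a sum of corestrictions of classes attached to the simple factors.

Our functoriality hypothesis only says which constituents occur in a restriction. We show that it determines the multiplicities as well.

\begin{theorem}[Corollary \ref{cor:mult}]\label{main2}
Assume the three properties above. Let $f\colon H\to G$ be a pinned homomorphism with abelian kernel and cokernel, and let $\pi'$ be a constituent of $\pi\circ f$. Then
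\[
\dim\Hom(\pi',\pi\circ f)=\dim\Hom(\rho_\pi,\rho_{\pi'}\circ\widehat f).
\]
\end{theorem}

This formula was conjectured by Adler and Prasad \cite{AP19} and by Solleveld \cite{Sol20}. For inner forms of $\mathrm{SL}_n$ it is due to Hiraga and Saito \cite{HS12}, and Choiy \cite{Cho19} obtained a formula of this kind for tempered representations under working hypotheses on L-packets. Kaletha \cite{Kal22} reduces his conjecture to the connected case together with a strengthened form of twisted endoscopy. Theorem \ref{main1} shows that, under $(\ast)$, the bijection needs no endoscopic input.

We should state the limits of these results. Both theorems are implications, and we do not construct the connected correspondence. For large $p$ a bijection has been announced by Mishra \cite{Mis26}, but we do not know whether it can be chosen to satisfy our conditions. We do not treat the twisted character identities which form the second half of Kaletha's conjecture. Finally, we do not evaluate the classes left by Weil restrictions which violate $(\ast)$; the theorem of \cite{Fuj26} is stated for such groups too, for its class of representations.

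The main step concerns the characters $\eta$ with $\eta\otimes\pi\cong\pi$. Each gives an intertwining operator on both sides, defined up to a scalar. Functoriality matches these operators canonically, by comparing their eigenvalues on a group where $\eta$ becomes trivial. This matching is clearly multiplicative only for operators which commute. We reduce to that case by taking products with inner forms of $\mathrm{GL}_n$ whose operators have a prescribed commutator. The device of restoring commutativity in a tensor product is familiar from the Mermin--Peres square \cite{Mer90}. Once the self-twists are matched, the remaining symmetry of a simple factor is too small to carry a cocycle.

The paper is organized as follows. Section \ref{sec:param} states the desiderata and attaches to each representation a central extension which measures the difference between the two sides. In Section \ref{sec:twists} we split this extension over the self-twists and prove Theorem \ref{main2}. In Section \ref{sec:disc} we treat tori and permutations of factors, and prove Theorem \ref{main1}. Appendix \ref{app} states the form of duality for tori which we use.

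\subsection*{Notation}

The field $F$ is a finite extension of $\Q_p$, with Galois group $\Gamma_F$ and Weil group $W_F$. Representations of $p$-adic groups are smooth and complex. Class field theory is normalized so that uniformizers correspond to arithmetic Frobenius elements.

\section{Parameterizations and their symmetries}\label{sec:param}

In this section we fix the hypotheses and set up a language in which automorphisms and character twists can be treated together.

\subsection{Preliminaries}

The letters $G$ and $H$ denote connected quasi-split reductive groups over $F$ with fixed $F$-pinnings. A \emph{central homomorphism} $f\colon H\to G$ is an $F$-homomorphism with abelian kernel and cokernel which respects the pinnings. It identifies the adjoint groups and has a canonical dual $\widehat f$. Let $\ab\colon G\to C_G=G/G_\der$ be the quotient map, so that $\widehat C_G=Z(\widehat G)^\circ$. We put
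\[
\X(G)=H^1(W_F,\widehat C_G)=\Hom(C_G(F),\C^\times),
\]
and write $\chi_\psi$ for the character attached to a cocycle $\psi$.

Let $Z^1_\rig(G)$ be the union of the sets $Z^1(u\to\mathcal W,Z\to G)$ of \cite{Kal16} over all finite central subgroups $Z$. The group $G(\overline F)$ acts on it by ${}^gz(w)=gz(w)w(g)^{-1}$, and $H^1_\rig(G)$ is the set of orbits. The stabilizer of $z$ is the group $G_z(F)$ of rational points of the corresponding inner twist. On the dual side we put
\[
\hb G=\varprojlim_Z\widehat{G/Z}=\widehat G_\sco\times\hb C_G,\qquad \hb C_G=\Hom(X_\ast(C_G)_\Q,\C^\times).
\]
For an L-parameter $\phi\colon W_F\times\mathrm{SL}_2(\C)\to{}^LG$, let $S_\phi^+$ be the preimage in $\hb G$ of its centralizer. Let $Z(\hb G)^+$ be the preimage of $Z(\widehat G)^{\Gamma_F}$. An \emph{enhancement} of $\phi$ is an irreducible representation $\rho$ of $S_\phi^+$ which factors through the component group at some finite level $Z$. By the functorial duality of \cite[Section 5.3]{Kal16}, there is a unique $[z]\in H^1_\rig(G)$ such that $Z(\hb G)^+$ acts on $\rho$ by $\langle[z],-\rangle$. We call $\rho$ \emph{relevant} to this class, and write $\Phi_\mathrm e(G;[z])$ for the set of conjugacy classes of pairs $(\phi,\rho)$ relevant to $[z]$.

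\subsection{The desiderata}

For the rest of the paper we suppose that we are given bijections
\[
\Irr(G_z(F))\to\Phi_\mathrm e(G;[z]);\quad\pi\mapsto[\phi_\pi,\rho_\pi]
\]
for all $G$ and $z$, where $[\phi_\pi,\rho_\pi]$ depends only on the $G(\overline F)$-orbit of $(z,\pi)$. We impose three conditions. The first two refine desiderata of Borel \cite[Section 10.3]{Bor79}, and are those of \cite{Fuj26} in a slightly weaker form. We do not need Fujii's condition on changes of rigidifications.

\begin{condition}\label{cond:f}
Let $f\colon H\to G$ be a central homomorphism, $z'\in Z^1_\rig(H)$ and $z=f(z')$. Then $\pi'\in\Irr(H_{z'}(F))$ occurs in the pullback of $\pi\in\Irr(G_z(F))$ if and only if, up to conjugacy, $\phi_{\pi'}=\widehat f\circ\phi_\pi$ and $\rho_\pi$ occurs in $\rho_{\pi'}\circ\widehat f$.
\end{condition}

\begin{condition}\label{cond:t}
For $\psi\in Z^1(W_F,\widehat C_G)$, the representation $\chi_\psi\otimes\pi$ corresponds to $[\psi\phi_\pi,\rho_\pi]$.
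\end{condition}

\begin{condition}\label{cond:p}
For a product of two groups, $\pi_1\boxtimes\pi_2$ corresponds to $[(\phi_{\pi_1},\phi_{\pi_2}),\rho_{\pi_1}\boxtimes\rho_{\pi_2}]$.
\end{condition}

\subsection{Matched pairs}

We use the notation of Appendix \ref{app} for the torus $C_G$. Let $\mathcal Z(G)$ be the groupoid whose objects are the pairs $\xi=(z,\lambda)$ with $z\in Z^1_\rig(G)$, $\lambda\in Y(C_G)$ and $\ab(z)=z_\lambda$. A morphism $(z,\lambda)\to(z',\lambda')$ is an element $g\in G(\overline F)$ with ${}^gz=z'$. By Proposition \ref{prop:tori}(1), the isomorphism classes are the elements of $H^1_\rig(G)$, and each morphism $g$ determines a unique $\mu(g)\in K(C_G)$ with
\[
t_{\mu(g)}=\ab(g),\qquad\partial\mu(g)=\lambda-\lambda'.
\]
For $\psi\in Z^1(W_F,\widehat C_G)$ we put $\psi(g)=\langle\psi,\mu(g)\rangle$. This is multiplicative in $\psi$ and $g$, and equals $\chi_\psi(\ab(g))$ when $g$ is an automorphism. For $c\in\hb C_G$ let $dc$ be the image in $Z^1(W_F,\widehat C_G)$ of $w\mapsto c\,w(c)^{-1}$. By Proposition \ref{prop:tori}(2),
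\begin{equation}\label{eq:dc}
(dc)(g)=\langle c,\lambda-\lambda'\rangle.
\end{equation}

Let $\mathcal P(G)$ be the groupoid of L-parameters, with morphisms given by conjugation by elements of $\hb G$. Note that $\Ad(c)\phi=dc\cdot\phi$ for $c\in\hb C_G$.

We regard a pair $(z,\pi)$ as a functor $V$ from $\mathcal Z(G)$ to vector spaces which vanishes outside one isomorphism class and has $V(z,\lambda)=\pi$. Likewise we regard $(\phi,\rho)$ as a functor $R$ on $\mathcal P(G)$.

\begin{definition}
A \emph{matched pair} of $G$ is a pair $x=(V,R)$ of such functors which correspond to each other. A morphism of matched pairs is a pair $(J,I)$ of isomorphisms, taken modulo $(J,I)\sim(tJ,tI)$ for $t\in\C^\times$. We identify the automorphism group of $x$ with $\C^\times$ by $(J,I)\mapsto J/I$.
\end{definition}

Let a finite group $A$ act on $G$ by pinned automorphisms, and on the dual group by $\widehat a^{-1}$. The group $Z^1(W_F,\widehat C_G)\rtimes A$ acts strictly on both kinds of functors by
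\begin{gather*}
aV=V\circ a^{-1},\qquad aR=R\circ a^{-1},\\
(\psi V)(\xi)=V(\xi),\qquad(\psi V)(g)=\psi(g)V(g),\qquad(\psi R)(\phi)=R(\psi^{-1}\phi).
\end{gather*}
By Conditions \ref{cond:f} and \ref{cond:t} it acts on matched pairs. For $c\in\hb C_G$ we define isomorphisms
\[
\iota_c\colon V\to(dc)V,\qquad\iota_c\colon R\to(dc)R.
\]
The first is multiplication by $\langle c,\lambda\rangle^{-1}$ on $V(z,\lambda)$; it is a morphism of functors by \eqref{eq:dc}. The second is $R(c^{-1})\colon R(\phi)\to R(dc^{-1}\cdot\phi)$. If $dc=1$, both are the scalar $\langle[z],c\rangle^{-1}$, by Proposition \ref{prop:tori}(3) and relevance. Hence the morphism $\iota_c\colon x\to(dc)x$ depends only on $dc$. It is natural in $x$ and multiplicative in $c$, and $\psi a$ carries $\iota_c$ to $\iota_{a(c)}$.

Consider the pairs $(b,e)$ with $b\in Z^1(W_F,\widehat C_G)\rtimes A$ and $e\colon bx\to x$. They form a group under $(b,e)(b',e')=(bb',e\circ b(e'))$. By the properties just listed, the pairs $(dc,\iota_c^{-1})$ form a normal subgroup. We denote the quotient by $\E(x)$. It is a central extension
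\[
1\to\C^\times\to\E(x)\to(\X(G)\rtimes A)_x\to1,
\]
where a subscript $x$ means the stabilizer of the isomorphism class of $x$. By Condition \ref{cond:p}, matched pairs of a product are exterior products $x_1\boxtimes x_2$, and elements of $\E(x_1)$ and $\E(x_2)$ can be multiplied in the same way.

\subsection{Multiplicity spaces}\label{ssec:mult}

A central homomorphism $f\colon H\to G$ gives functors $f\colon\mathcal Z(H)\to\mathcal Z(G)$ and $\widehat f\colon\mathcal P(G)\to\mathcal P(H)$. For matched pairs $x'=(V',R')$ of $H$ and $x=(V,R)$ of $G$ we put
\[
M=\Hom(V',V\circ f),\qquad N=\Hom(R,R'\circ\widehat f),\qquad P(x',x)=M\otimes N.
\]
These are finite-dimensional, and $M$ and $N$ are the two multiplicity spaces of Theorem \ref{main2}. Condition \ref{cond:f} says that $M\neq0$ if and only if $N\neq0$. We then write $x'\prec x$. If $x''\prec x'\prec x$, composition gives a map
\begin{equation}\label{eq:comp}
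P(x'',x')\otimes P(x',x)\to P(x'',x).
\end{equation}
It is nonzero, because a nonzero morphism out of a simple object is injective.

Morphisms $(J,I)$ out of $x$ and $(J',I')$ out of $x'$ act on $P(x',x)$ by
\[
m\otimes n\mapsto JmJ'^{-1}\otimes I'nI^{-1}.
\]
Suppose that $f$ is $A$-equivariant, and write $b\mapsto b_H$ for the map $\psi a\mapsto\widehat f(\psi)a$. Applying $b$ to morphisms of functors gives an isomorphism $P(x',x)\to P(b_Hx',bx)$. For $b=dc$ it coincides with the isomorphism induced by $\iota_{\widehat f(c)}$ and $\iota_c$. Indeed, on $M$ the two scalars cancel, and on $N$ this is the naturality of $n$ with respect to $c$.

Consequently, elements $e'\in\E(x')$ and $e\in\E(x)$ lying over $b_H$ and $b$ define an operator $T(e',e)$ on $P(x',x)$. These operators form a representation of the group of such pairs, they are compatible with \eqref{eq:comp}, and $T(t',t)=t/t'$ for scalars. We put
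\[
L_f=\ker(\X(G)\to\X(H)),\qquad L_{f,x}=L_f\cap\X(G)_x.
\]
Every $e\in\E(x)$ lying over $L_{f,x}$ acts on $P(x',x)$ by $T(1,e)$.

\section{Comparison of self-twists}\label{sec:twists}

Until Section \ref{ssec:formula} we assume that $G_\der$ is simply connected, and we write $C=C_G$. Then $Z(\widehat G)=\widehat C$, and $G_z(F)\to C(F)$ is surjective by Kneser's theorem. The group $\X(G)_x$ is finite, because its elements are trivial on the image of $Z(G)^\circ(F)$. We prove the following.

\begin{theorem}\label{thm:s}
For each matched pair $x$ there is a homomorphism $s\colon\X(G)_x\to\E(x)$ which splits the projection and has the following properties.
\begin{enumerate}
\item It is compatible with pinned isomorphisms of groups, with twists, and with morphisms of matched pairs. In particular, $e\,s(\eta)e^{-1}=s(a\eta)$ if $e\in\E(x)$ has image $a$ in $A$.
\item On $x_1\boxtimes x_2$ we have $s(\eta_1,\eta_2)=s(\eta_1)\boxtimes s(\eta_2)$.
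\item If $x'\prec x$ along $f$, then $\dim M=\dim N$, and the invariants of $s(L_{f,x})$ in $P(x',x)$ form a line.
\end{enumerate}
\end{theorem}

\subsection{Lemmas on restriction}

Let $f\colon H\to G$ be a central homomorphism and $z=f(z')$. The image $U$ of $H_{z'}(F)$ in $G_z(F)$ is the preimage of $f(C_H(F))\subset C(F)$. Thus $L_f$ is the character group of $G_z(F)/U$. The product of $U$ with the center is open and of finite index. We use the following standard consequences; see \cite[Section 2]{GK82} and \cite[Section 2]{Tad92}.
\begin{itemize}
\item The restriction of $\pi\in\Irr(G_z(F))$ to $U$ is a finite direct sum of irreducible representations, whose classes form one $G_z(F)$-orbit.
\item Every irreducible representation of $U$ occurs in some $\pi$, and $\pi$ is unique up to twisting by $L_f$.
\end{itemize}

Let $x=(V,R)$. The pairs $(\psi,J)$ with $J\colon\psi V\xrightarrow{\sim}V$ form a central extension of an abelian group by $\C^\times$. The pairs $(dc,\iota_c^{-1})$ are central in it, so its commutator is a pairing $\gamma_V$ on $\X(G)_x$. We define $\gamma_R$ in the same way. The commutator of $\E(x)$ on $\X(G)_x$ is $\gamma_V/\gamma_R$.

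Suppose that $e=(\psi,J,I)$ lies over $L_{f,x}$, and write $\widehat f(\psi)=dc$. Then $T(1,e)$ is the tensor product of the operators
\begin{equation}\label{eq:ops}
m\mapsto J\circ\psi(m)\circ\iota_c,\qquad n\mapsto\iota_c^{-1}\circ\psi(n)\circ I^{-1}
\end{equation}
on $M$ and $N$. They define projective representations of $L_{f,x}$ with commutators $\gamma_V$ and $\gamma_R^{-1}$.

\begin{lemma}\label{lem:irr}
If $x'\prec x$, both projective representations are irreducible.
\end{lemma}

\begin{proof}
The group $G_z(F)$ acts on $\End_U(\pi)$ by conjugation through a finite abelian quotient. The eigenvectors are the intertwiners $\eta\otimes\pi\to\pi$ with $\eta\in L_{f,x}$, so these span $\End_U(\pi)$. Since $M$ is a simple module over this algebra, it is irreducible.

For $N$, choose representatives $(\phi,\rho)$ and $(\phi',\rho')$ with $\phi'=\widehat f\circ\phi$. Any $h\in S^+_{\phi'}$ can be written as $c\,\widehat f(g)$ with $c\in\hb C_H$ and $g\in\widehat G_\sco$. The element $g$ centralizes $\phi$ modulo $Z(\widehat G)=\widehat C$. Hence $\Ad(g)\phi=\psi^{-1}\phi$ for some $\psi\in Z^1(W_F,\widehat C)$, and $\widehat f(\psi)=dc$. It follows that $g$ normalizes $S_\phi^+$, so $\widehat f(S_\phi^+)$ is normal in $S^+_{\phi'}$.

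By Clifford's theorem, $N=\Hom_{S_\phi^+}(\rho,\rho')$ is an irreducible projective representation of the stabilizer of $\rho$ in $S^+_{\phi'}$. If $h$ lies in this stabilizer, there is an isomorphism $I\colon\psi R\to R$, so the class of $\psi$ lies in $L_{f,x}$. Evaluated at $\phi$, the second operator in \eqref{eq:ops} is
\[
n\mapsto\rho'(h)\circ n\circ(I_\phi R(g))^{-1}.
\]
This is the operator by which $h$ acts in Clifford's theorem. Hence $N$ is irreducible under $L_{f,x}$.
\end{proof}

For a homomorphism of tori $\nu\colon C'\to C$, the projection $G\times_CC'\to G$ is a central homomorphism, and every central homomorphism to $G$ has this form. We write $L_\nu$ for its group $L_f$. The objects of $\mathcal Z(G\times_CC')$ over $\xi=(z,\lambda)$ correspond to the lifts $\lambda'\in Y(C')$ of $\lambda$. Their automorphism group is $G_z(F)\times_{C(F)}C'(F)$, whatever the lift.

\begin{lemma}\label{lem:cover}
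Let $\Lambda\subset\X(G)$ be a finite subgroup. There is a surjection $\nu\colon C'\to C$ with connected kernel such that $L_\nu=\Lambda$. For any homomorphism of tori $\nu_1\colon C_1\to C$, the fiber product $C_1\times_CC'$ is a torus, and its map $\nu_2$ to $C$ satisfies $L_{\nu_2}=L_{\nu_1}\Lambda$.
\end{lemma}

\begin{proof}
We start with the second claim. The fiber product is an extension of $C_1$ by $\ker\nu$, so it is a torus. The image of its rational points is $U_1\cap U'$, where $U_1=\nu_1(C_1(F))$ and $U'=\nu(C'(F))$. A character of $U_1/(U_1\cap U')$ extends to the finite group $C(F)/U'$. This gives $L_{\nu_2}=L_{\nu_1}\Lambda$.

By taking fiber products, we reduce the first claim to the case $\Lambda=\langle\eta\rangle$. Tate--Nakayama duality identifies the characters of $C(F)$ of finite order with $H^2(\Gamma_F,X^\ast(C))$. Choose a finite quotient $\Gamma$ of $\Gamma_F$ which splits $C$ and from which $\eta$ is inflated, and let $I_\Gamma$ be its augmentation ideal. Since $H^2(\Gamma,-)=\mathrm{Ext}^1_\Gamma(I_\Gamma,-)$, we obtain an extension of lattices
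\[
0\to X^\ast(C)\to X'\to I_\Gamma\to0.
\]
Let $C'$ have character lattice $X'$. The group $L_\nu$ is finite, so it is the image of $H^1(\Gamma_F,I_\Gamma)=\Z/|\Gamma|$ in $H^2(\Gamma_F,X^\ast(C))$. This image is generated by $\eta$.
\end{proof}

\subsection{The canonical section}

Fix $x$ and $\eta\in\X(G)_x$. We call $(f,x')$ \emph{adapted} to $\eta$ if $x'\prec x$ along $f$, $\eta\in L_f$, and $\eta$ acts by scalars on both $M$ and $N$. By Lemma \ref{lem:irr}, the last condition means that $\gamma_V(\eta,-)$ and $\gamma_R(\eta,-)$ are trivial on $L_{f,x}$. An adapted pair determines a unique element $s_{f,x'}(\eta)\in\E(x)$ over $\eta$ which acts trivially on $P(x',x)$.

\begin{proposition}\label{prop:indep}
Adapted pairs exist, and $s_{f,x'}(\eta)$ does not depend on the adapted pair.
\end{proposition}

\begin{proof}
Let $f_0\colon H_0=G\times_CC_0\to G$ be given by Lemma \ref{lem:cover} for $\Lambda=\langle\eta\rangle$. By Proposition \ref{prop:tori}(4), every object of $\mathcal Z(G)$ lifts to $H_0$, so there is some $x_0\prec x$. Since $\Lambda$ is cyclic, $(f_0,x_0)$ is adapted. We compare it with an arbitrary adapted pair $(f_1\colon H_1\to G,\ x_1)$, using $H_2=H_1\times_GH_0$.

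Represent $x_1$ by an object $\xi_1$ and a subrepresentation $\pi_1$ of $\pi=V(\xi)$, where $\xi=f_1(\xi_1)$. Choose an irreducible constituent $\pi_2$ of the pullback of $\pi_1$ to $H_2$. Choose an irreducible constituent $\pi_0$ of $\pi\circ f_0$ whose pullback contains $\pi_2$. These choices make sense because the groups of rational points do not depend on the lift of $\xi$ to $H_0$.

We claim that $x_0$ is represented by $(\xi_0,\pi_0)$ for a suitable lift $\xi_0$ of $\xi$. Take any representative $(\xi_0',\pi_0')$ with $\pi_0'\subset V(f_0\xi_0')$, and let $\lambda_0'\in Y(C_0)$ be the second component of $\xi_0'$. The constituents of $\pi\circ f_0$ form one orbit. Hence there is a morphism $g\colon f_0\xi_0'\to\xi$ with $V(g)\pi_0'\cong\pi_0$. Lift $\mu(g)$ to $\mu_0\in K(C_0)$. Then $(g,t_{\mu_0})\in H_0(\overline F)$ is a morphism from $\xi_0'$ to the lift $\xi_0$ of $\xi$ given by $\lambda_0'-\partial\mu_0$. It carries $\pi_0'$ to $\pi_0$, which proves the claim.

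The object $(\xi_1,\xi_0)$ of $\mathcal Z(H_2)$ and the representation $\pi_2$ now define a matched pair $x_2$ with $x_2\prec x_1$ and $x_2\prec x_0$. Let $f_2\colon H_2\to G$ be the projection. Since $\eta\in L_{f_1}$, Lemma \ref{lem:cover} gives $L_{f_2}=L_{f_1}$. Therefore $(f_2,x_2)$ is adapted. For $j=0,1$ the map
\[
P(x_2,x_j)\otimes P(x_j,x)\to P(x_2,x)
\]
is nonzero, and it intertwines $1\otimes T(1,e)$ with $T(1,e)$ for $e$ over $\eta$. So $e$ acts on $P(x_j,x)$ and on $P(x_2,x)$ by the same scalar. Hence $s_{f_1,x_1}(\eta)=s_{f_2,x_2}(\eta)=s_{f_0,x_0}(\eta)$.
\end{proof}

We write $s(\eta)$ for this element. Property (1) of Theorem \ref{thm:s} follows from the proposition by transport of structure. Indeed, a pinned isomorphism $a$ replaces an adapted pair $(f,x')$ by $(a\circ f,x')$, and a twist $\psi$ replaces it by $(f,\widehat f(\psi)x')$. In both cases the spaces $P$ and the operators $T$ are identified. Property (2) follows because a product of adapted pairs is adapted.

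By (1), every element of $\E(x)$ over $\X(G)_x$ commutes with every $s(\eta)$. So the preimage of $\X(G)_x$ is abelian, and $\gamma_V=\gamma_R$. We denote this pairing by $\gamma_x$.

\subsection{Multiplicativity}

It remains to show that $s$ is a homomorphism. For this we need auxiliary representations with a given commutator.

\begin{lemma}\label{lem:aux}
For every root of unity $\zeta$ there are a group $G'$ with simply connected derived group, a matched pair $y$ of $G'$, and $\theta,\theta'\in\X(G')_y$ such that $\gamma_y(\theta,\theta')=\zeta$.
\end{lemma}

\begin{proof}
Let $\zeta^n=1$, put $E=F(\mu_n)$, and let $G'=\Res_{E/F}\mathrm{GL}_n$. Take two elements of $\mathrm{SL}_n(\C)$ whose commutator is a primitive $n$-th root of unity and whose images generate an irreducible subgroup $(\Z/n)^2$ of $\mathrm{PGL}_n(\C)$. The group $E^\times$ has a quotient $(\Z/n)^2$, so we obtain a projective representation of $\Gamma_E$ with this image. By Tate's theorem \cite[Section 6]{Ser77} it lifts to an irreducible representation. Shapiro's lemma turns this into a parameter $\phi$ of $G'$ with $S_\phi^+=Z(\hb G{}')^+$.

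The two matrices give elements $g,g'\in\widehat G'_\sco$ which conjugate $\phi$ into twists $\theta\phi$ and $\theta'\phi$. Their commutator generates $Z(\widehat G'_\sco)^{\Gamma_F}\cong\mu_n$. For each $[z]$ the only relevant enhancement is $\langle[z],-\rangle$, so $\theta$ and $\theta'$ stabilize the corresponding functor $R$. We may normalize the two isomorphisms $I$ so that at $\phi$ they are $R(g)^{-1}$ and $R(g')^{-1}$, up to inverting $\theta$ and $\theta'$. This gives
\[
\gamma_R(\theta,\theta')=\langle[z],[g,g']\rangle^{\pm1}.
\]
The map from $H^1_\rig(G')$ to $H^1(F,G'_\ad)=\Hom(Z(\widehat G'_\sco)^{\Gamma_F},\C^\times)$ is surjective by \cite[Proposition 3.6]{Kal16}. So we can choose $[z]$ to make this value $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:s}]
For $\eta,\eta'\in\X(G)_x$ put
\[
\varepsilon_x(\eta,\eta')=s(\eta)s(\eta')s(\eta\eta')^{-1}\in\C^\times.
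\]
This is symmetric, since the elements $s(\eta)$ commute. Both $\varepsilon$ and $\gamma$ are multiplicative under exterior products. We show in three steps that $\varepsilon_x=1$.

First suppose that $\gamma_x(\eta,\eta')=1$. Take $f$ from Lemma \ref{lem:cover} with $L_f=\langle\eta,\eta'\rangle$, and take any $x'\prec x$. Then $(f,x')$ is adapted to $\eta$, $\eta'$ and $\eta\eta'$. So $s(\eta)$, $s(\eta')$ and $s(\eta\eta')$ all act trivially on $P(x',x)$, and $\varepsilon_x(\eta,\eta')=1$.

Next let $\eta,\eta'$ be arbitrary. On $x\boxtimes x$ the self-twists $(\eta,\eta')$ and $(\eta',\eta)$ have trivial commutator. The first step gives $\varepsilon_x(\eta,\eta')\varepsilon_x(\eta',\eta)=1$. Thus $\varepsilon^2=1$ for every matched pair.

Finally, choose $y,\theta,\theta'$ by Lemma \ref{lem:aux} so that $\gamma_y(\theta,\theta')^2=\gamma_x(\eta,\eta')^{-1}$. On $x\boxtimes y\boxtimes y$ the self-twists $(\eta,\theta,\theta)$ and $(\eta',\theta',\theta')$ have trivial commutator. The first two steps give
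\[
\varepsilon_x(\eta,\eta')=\varepsilon_x(\eta,\eta')\,\varepsilon_y(\theta,\theta')^2=1.
\]

It remains to prove (3). Through $s$, the space $M\otimes N$ is a linear representation of $L_{f,x}$. Hence $M$ and the dual $N^\vee$ are modules over the same twisted group algebra of $L_{f,x}$, and both are simple by Lemma \ref{lem:irr}. The center of this algebra is spanned by the elements $\eta$ in the radical of $\gamma_x|_{L_{f,x}}$. For such $\eta$ the pair $(f,x')$ is adapted, so $s(\eta)$ acts trivially on $M\otimes N$. Thus $M$ and $N^\vee$ have the same central character, and are isomorphic. Schur's lemma gives (3).
\end{proof}

\subsection{The multiplicity formula}\label{ssec:formula}

We now let $G$ be arbitrary. Let $G_u\to G_\ad$ be a $z$-extension: its kernel $Z_u$ is an induced torus and $G_u$ has derived group $G_\sco$. Put $G_1=G\times_{G_\ad}G_u$, and let $q\colon G_1\to G$ be the projection. This is again a $z$-extension with kernel $Z_u$. The image in $G_\ad$ of any $z\in Z^1_\rig(G)$ lifts to $G_\sco$ by \cite[Proposition 3.6]{Kal16}. So $z$ has a lift $z_1=(z,z_u)$ to $G_1$. Since $H^1(F,Z_u)=1$, each $\pi\in\Irr(G_z(F))$ inflates to an irreducible representation $\pi_1$ of $G_{1,z_1}(F)$. Let $x_1\prec x$ be the corresponding matched pairs, with parameters $(\phi_1,\rho_1)$ and $(\phi,\rho)$, where $\phi_1=\widehat q\circ\phi$.

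\begin{lemma}\label{lem:z}
We have $S^+_{\phi_1}=\widehat q(S_\phi^+)\cdot Z(\hb G_1)^+$ and $\rho_1\circ\widehat q\cong\rho$. In particular, $P(x_1,x)$ is a line.
\end{lemma}

\begin{proof}
Consider the exact sequence $1\to\widehat G\to\widehat G_1\to\widehat Z_u\to1$. The centralizer of $\phi_1$ maps into $\widehat Z_u^{\Gamma_F}$. This group is connected, since $Z_u$ is induced, and is therefore the image of $Z(\widehat G_1)^{\Gamma_F,\circ}$. The first claim follows. Hence $\rho_1\circ\widehat q$ is irreducible, and it contains $\rho$ by Condition \ref{cond:f}.
\end{proof}

\begin{corollary}\label{cor:mult}
For every central homomorphism $f\colon H\to G$ and all $x'\prec x$, we have $\dim M=\dim N$.
\end{corollary}

\begin{proof}
Replace $H$ and $G$ by their fiber products with $G_u$ over $G_\ad$, lifting both cocycles with the same $z_u$. Inflation does not change $M$. It does not change $N$ either, by Lemma \ref{lem:z} and because $Z(\hb G_1)^+$ acts on both new enhancements by $\langle[z_1],-\rangle$. Now apply Theorem \ref{thm:s}(3).
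\end{proof}

\section{Extension to disconnected cases}\label{sec:disc}

Let $\widetilde G=G\rtimes A$, where $A$ is a finite group acting by pinned automorphisms. Following \cite{Kal22} and \cite{Fuj26}, for $z\in Z^1_\rig(G)$ we put
\[
\widetilde G_z(F)=\{g\rtimes a\in G(\overline F)\rtimes A\mid{}^ga(z)=z\}.
\]
This is an extension of the stabilizer $A^{[z]}$ by $G_z(F)$. Let $\widetilde S_\phi^+$ be the preimage in $\hb G\rtimes A$ of the centralizer of $\phi$ in $\widehat G\rtimes A$. The set $\Phi_\mathrm e(\widetilde G;[z])$ consists of the $\widehat G\rtimes A$-conjugacy classes of pairs $(\phi,\widetilde\rho)$, where $\widetilde\rho$ is an irreducible representation of $\widetilde S_\phi^+$ containing an enhancement of $\phi$ relevant to $[z]$.

For a matched pair $x$, let $\delta(x)\in H^2(A_x,\C^\times)$ be the class of the restriction of $\E(x)$ to $A_x$. We first check that it is the obstruction we have to study.

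\begin{lemma}\label{lem:cliff}
Let $x$ be given by $(z,\pi)$ and $(\phi,\rho)$, and suppose that $\delta(x)=0$. Then there is a bijection between the irreducible representations of $\widetilde G_z(F)$ containing $\pi$ and those of $\widetilde S_\phi^+$ containing $\rho$. It matches the multiplicity of $\pi$ with that of $\rho$.
\end{lemma}

\begin{proof}
Write $x=(V,R)$ and $\pi=V(\xi)$. Let $\E_V$ be the group of pairs $(a,J)$ with $a\in A_x$ and $J\colon aV\xrightarrow{\sim}V$, and define $\E_R$ likewise. The restriction of $\E(x)$ to $A_x$ is the Baer difference of these extensions, so $\E_V\cong\E_R$.

The stabilizer of $\pi$ in $\widetilde G_z(F)$ is the preimage of $A_x$. The fiber product of this stabilizer with $\E_V$ over $A_x$ acts on $\pi$ by
\[
(g\rtimes a,\ (a,J))\mapsto V(g)\circ J_{a\xi}.
\]
By Clifford theory, $W\mapsto\mathrm{Ind}(\pi\otimes W)$ is a bijection from the irreducible representations of $\E_V$ on which $t\in\C^\times$ acts by $t^{-1}$ to the irreducible representations of $\widetilde G_z(F)$ containing $\pi$. The multiplicity of $\pi$ is $\dim W$. The same holds for $\E_R$, $\widetilde S_\phi^+$ and $\rho$.
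\end{proof}

To compute $\delta(x)$ we may replace $A$ by $A_x$. Let $\{G_i\}_{i\in\mathcal I}$ be the $F$-simple factors of $G_\sco$. Let $A_i\subset A$ be the stabilizer of $i$, and $\overline A_i$ its image in the automorphism group of $G_i$.

\begin{theorem}\label{thm:formula}
Suppose that $A$ fixes the class of $x$. There are matched pairs $y_i$ of groups $G_{u,i}$ with derived group $G_i$ such that $\E(y_i)/s(\X(G_{u,i})_{y_i})$ is a central extension of $\overline A_i$. If $\delta_i\in H^2(\overline A_i,\C^\times)$ is its class, then
\[
\delta(x)=\sum_{i\in A\backslash\mathcal I}\Cor_{A_i}^A\Inf_{\overline A_i}^{A_i}\delta_i.
\]
\end{theorem}

The proof separates the simple factors from a torus. The two parts are in general invariant under $A$ only up to twists, which is why we have included twists in $\E(x)$.

\subsection{Tori}

Without twists, the following is Kaletha's theorem on the two extensions attached to a disconnected torus \cite{Kal22}. The line in the proof is a form of the Poincar\'e bundle for tori; compare \cite{Fu25}.

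\begin{proposition}\label{prop:torus}
If $G$ is a torus, then $\E(x)$ has a canonical character which is the identity on $\C^\times$.
\end{proposition}

\begin{proof}
We identify parameters with cocycles $\phi\in Z^1(W_F,\widehat G)$. Condition \ref{cond:f} for $G\to1$ and Condition \ref{cond:t} show that the representation with parameter $\phi$ is $\chi_\phi$. Let $\ell(x)$ be the space of families $\beta(\xi,\phi)\in\Hom(R(\phi),V(\xi))$, indexed by the supports of $V$ and $R$, such that
\[
V(g)\beta(\xi,\phi)=\phi(g)\,\beta(\xi',\phi),\qquad\beta(\xi,dc\cdot\phi)R(c)=\langle c,\lambda\rangle\,\beta(\xi,\phi)
\]
for all morphisms $g\colon\xi=(z,\lambda)\to\xi'$ and all $c\in\hb G$. The first equation holds automatically for automorphisms $g$, and the second holds automatically when $dc=1$. The two rules commute with each other by \eqref{eq:dc}. Hence $\ell(x)$ is a line. It is functorial in $x$, and $t\in\C^\times$ acts on it by $t$.

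An element $b=\psi a$ gives an isomorphism $\ell(x)\to\ell(bx)$, sending $\beta$ to
\[
(\xi,\phi)\mapsto\beta(a^{-1}\xi,a^{-1}(\psi^{-1}\phi)).
\]
These isomorphisms are compatible with products. For $b=dc$, the second equation shows that we obtain the map induced by $\iota_c$. Therefore $\E(x)$ acts on $\ell(x)$, and this action is the required character.
\end{proof}

\subsection{Reduction to simple factors}

\begin{lemma}\label{lem:univ}
Suppose that $A$ fixes $[z]$. There is an $A$-equivariant $z$-extension $G_u=\prod_iG_{u,i}$ of $G_\ad$ with the following properties.
\begin{enumerate}
\item The group $A$ permutes the factors, $G_{u,i}$ has derived group $G_i$, and $A_i$ acts on $G_{u,i}$ through $\overline A_i$.
\item The cocycle $z$ has a lift $z_1$ to $G_1=G\times_{G_\ad}G_u$ whose class is fixed by $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take one $i$ in each orbit, and choose an embedding $j$ of $Z(G_i)$ into an induced torus $Q$. Let $Z_i=\prod_{a\in\overline A_i}Q$, with $\overline A_i$ permuting the factors. The embedding $t\mapsto(j(a^{-1}t))_a$ of $Z(G_i)$ into $Z_i$ is equivariant. Put $G_{u,i}=(G_i\times Z_i)/Z(G_i)$, and define the other factors in the orbit by induction from $A_i$ to $A$. This gives (1).

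The classes in $H^1_\rig(G_{u,i})$ which lift the image of $[z]$ in $H^1(F,G_{i,\ad})$ form a nonempty set on which $H^1_\rig(Z_i)$ acts transitively. The action is free. Indeed, $H^1(F,Z_i)=1$, so each inner twist of $G_{u,i}$ surjects onto its adjoint group on rational points. The $\overline A_i$-module $H^1_\rig(Z_i)$ is coinduced, so this torsor has a fixed point. Transporting it along the orbits gives an $A$-invariant class $[z_u]\in H^1_\rig(G_u)$. We choose $z_u$ in this class with the same image in $G_\ad$ as $z$, and put $z_1=(z,z_u)$.

For $a\in A$, the cocycle $a(z_1)$ is cohomologous to $(z,vz_u)$ for some $v\in Z^1_\rig(Z_u)$, because $a$ fixes $[z]$. Then $[vz_u]=a[z_u]=[z_u]$. By freeness $v$ is a coboundary, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We proceed in three steps.

\emph{Step 1.} Let $G_1$ and $z_1$ be as in Lemma \ref{lem:univ}, and let $x_1\prec x$ be obtained by inflation. Its class is fixed by $A$, and $P(x_1,x)$ is a line by Lemma \ref{lem:z}. For $e\in\E(x)$ over $a\in A$, there is a unique $e_1\in\E(x_1)$ over $a$ with $T(e_1,e)=1$. The map $e\mapsto e_1$ is an isomorphism of extensions of $A$. Hence $\delta(x)=\delta(x_1)$.

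\emph{Step 2.} Put $C_1=C_{G_1}$, and consider the $A$-equivariant central homomorphism
\[
f\colon G_1\to G_2=G_u\times C_1
\]
given by the projection and $\ab$. It is injective, and both groups have derived group $G_\sco$. So there is a matched pair $x_2$ of $G_2$ with $x_1\prec x_2$, and it is unique up to twisting by $L_f$. Let $B$ be the stabilizer of its class in $L_f\rtimes A$. Since $x_1\prec ax_2$ for every $a\in A$, we have an exact sequence
\[
1\to L_{f,x_2}\to B\to A\to1.
\]
Let $\E_B$ be the restriction of $\E(x_2)$ to $B$. By Theorem \ref{thm:s}(1), the subgroup $s(L_{f,x_2})$ is normal in $\E_B$. Its invariants in $P(x_1,x_2)$ form a line by Theorem \ref{thm:s}(3). This line is therefore stable under $T(e_1,e)$ whenever $e\in\E_B$ lies over $\eta a$ and $e_1\in\E(x_1)$ lies over $a$. For each $e$ there is a unique $e_1$ such that $T(e_1,e)$ is trivial on the line. The map $e\mapsto e_1$ is a homomorphism, is the identity on $\C^\times$, and kills $s(L_{f,x_2})$. Hence $\delta(x_1)$ is the class of $\E_B/s(L_{f,x_2})$.

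\emph{Step 3.} By Condition \ref{cond:p} we can write $x_2=(\boxtimes_iy_i)\boxtimes y_C$, with matched pairs $y_i$ of $G_{u,i}$ and $y_C$ of $C_1$. For $a\in A$ and $i\in\mathcal I$, consider the pairs consisting of a cocycle $\psi\in Z^1(W_F,\widehat C_{G_{u,ai}})$ and a morphism $\psi ay_i\to y_{ai}$. Such pairs exist because $B\to A$ is surjective. Let $\mathcal T(a,i)$ be the set of them modulo the pairs $(dc,\iota_c^{-1})$ and modulo $s(\X(G_{u,ai})_{y_{ai}})$. This is a $\C^\times$-torsor. By Theorem \ref{thm:s}(1), composition induces associative maps
\[
\mathcal T(a,a'i)\times\mathcal T(a',i)\to\mathcal T(aa',i).
\]
For $a\in A_i$ the torsor $\mathcal T(a,i)$ is the fiber of $\E(y_i)/s(\X(G_{u,i})_{y_i})$ over the image of $a$. In particular this group is an extension of all of $\overline A_i$.

Choose base points $\sigma(a,i)\in\mathcal T(a,i)$. Their failure to be multiplicative is a 2-cocycle $\kappa$ of $A$ with values in $\mathrm{Map}(\mathcal I,\C^\times)$. Under Shapiro's isomorphism its class is $(\Inf\delta_i)_{i\in A\backslash\mathcal I}$. The product map $\mathrm{Map}(\mathcal I,\C^\times)\to\C^\times$ induces the sum of the corestrictions. So the class of $\prod_i\kappa(-,-)(i)$ is the right-hand side of our formula.

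Now let $e\in\E_B$ have image $a\in A$. Write $e=(\boxtimes_ie_i)\boxtimes e_C$, where $e_i$ is a pair as above for $(a,i)$, and where $e_C\in\E(y_C)$ lies in the kernel of the character of Proposition \ref{prop:torus}. The $e_i$ are determined up to scalars with product one. Therefore
\[
e\mapsto\Bigl(\prod_ie_i/\sigma(a,i),\ a\Bigr)
\]
is a well-defined homomorphism from $\E_B$ to the extension of $A$ defined by $\prod_i\kappa(-,-)(i)$. It is the identity on $\C^\times$. A character of a torus has no nontrivial self-twists, so Theorem \ref{thm:s}(2) shows that this homomorphism sends $s(L_{f,x_2})$ to the neutral element. It thus identifies $\E_B/s(L_{f,x_2})$ with that extension. Together with Steps 1 and 2, this proves the formula.
\end{proof}

\begin{corollary}\label{cor:main}
If $\widetilde G$ satisfies $(\ast)$, then $\delta(x)=0$ for every $x$, and the bijection of Theorem \ref{main1} exists.
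\end{corollary}

\begin{proof}
Condition $(\ast)$ passes to the subgroup $A_x$. A finite group with cyclic Sylow subgroups has $H^2(-,\C^\times)=0$, as one sees by restricting to these subgroups. Hence all $\delta_i$ vanish, and $\delta(x)=0$ by Theorem \ref{thm:formula}.

The set $\Irr(\widetilde G_z(F))$ is partitioned by the $A^{[z]}$-orbits in $\Irr(G_z(F))$. An enhancement determines the class to which it is relevant, so $\Phi_\mathrm e(\widetilde G;[z])$ is partitioned by the $A^{[z]}$-orbits in $\Phi_\mathrm e(G;[z])$. The two sets of orbits correspond by Condition \ref{cond:f}. Applying Lemma \ref{lem:cliff} to one member of each orbit gives the bijection and its stated properties.
\end{proof}

\begin{remark}
For a given $G$, the proofs use the correspondence only for groups whose adjoint simple factors occur in $G_\ad$ or have the form $\Res_{E/F}\mathrm{PGL}_n$. They also apply to a correspondence defined only between supercuspidal representations and cuspidal enhanced parameters, or only between essentially square-integrable representations and discrete enhanced parameters. Indeed, these classes of representations are stable under twists and exterior products, and a representation belongs to one of them if and only if its constituents along a central homomorphism do. The parameters in Lemma \ref{lem:aux} are irreducible, so they are available in both settings.
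\end{remark}

\appendix
\section{Duality for tori on the level of chains}\label{app}

We recall a construction of Kottwitz and Shelstad \cite[Appendix A.3]{KS99}, extended to rigid cocycles in \cite[Section 4.6]{Kal16} and \cite[Section 5.2]{Kal22}. It is also reviewed in the appendix of \cite{Fuj26}.

Let $C$ be a torus over $F$, and let $E/F$ be a sufficiently large member of the tower of Galois extensions fixed in these references. Let $Y(C)$ be the kernel of the norm $N_{E/F}$ on $X_\ast(C)_\Q$. Using chains of the abstract group $W_{E/F}$, put
\[
K(C)=C_1(W_{E/F},X_\ast(C))/\partial C_2(W_{E/F},X_\ast(C)).
\]
The boundary map $\partial\colon K(C)\to Y(C)$ is $\partial\mu=\sum_w(w^{-1}\mu(w)-\mu(w))$. Coinflation identifies these groups for different $E$. The references construct homomorphisms
\[
Y(C)\to Z^1_\rig(C);\ \lambda\mapsto z_\lambda,\qquad K(C)\to C(\overline F);\ \mu\mapsto t_\mu,
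\]
which are functorial in $C$ and independent of $E$. We write $\langle c,\lambda\rangle$ for the evaluation pairing between $\hb C$ and $Y(C)$. For $\psi\in Z^1(W_F,\widehat C)$ and $\mu\in K(C)$ we put
\[
\langle\psi,\mu\rangle=\prod_w\langle\psi(w),\mu(w)\rangle^{-1}.
\]

\begin{proposition}\label{prop:tori}
The following hold.
\begin{enumerate}
\item We have $z_{\partial\mu}(w)=t_\mu^{-1}w(t_\mu)$. The induced maps $\ker\partial\to C(F)$ and $\operatorname{coker}\partial\to H^1_\rig(C)$ are bijective.
\item For $c\in\hb C$ we have $\langle dc,\mu\rangle=\langle c,\partial\mu\rangle$.
\item If $\partial\mu=0$, then $\langle\psi,\mu\rangle=\chi_\psi(t_\mu)$. If $dc=1$, then $\langle c,\lambda\rangle=\langle[z_\lambda],c\rangle$.
\item If $C'\to C$ is surjective with connected kernel, then $K(C')\to K(C)$ and $Y(C')\to Y(C)$ are surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
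Statements (1) and (3) are the cited results; the two bijections are the isomorphisms of Langlands and of Tate--Nakayama--Kaletha. For (2),
\[
\langle dc,\mu\rangle=\prod_w\langle w(c)c^{-1},\mu(w)\rangle=\prod_w\langle c,w^{-1}\mu(w)-\mu(w)\rangle.
\]
Statement (4) holds because $X_\ast(C')\to X_\ast(C)$ is surjective.
\end{proof}

\begin{remark}
Both signs of the Langlands pairing occur in the literature; see \cite{KS12}. The sign in (3) is the one for our normalization of class field theory, as the unramified case shows. Let $E/F$ be unramified and $\varpi\in F$ a uniformizer. With the standard fundamental cocycle we have $z_\lambda(\mathsf{Fr})=\lambda(\varpi)$ for integral $\lambda$. If $\mu$ has the single value $m$ at a Frobenius element, then (1) gives $t_\mu\in(\mathsf{Fr}^{-1}m)(\varpi)^{-1}\,C(F)$. Take $C=\Res_{E/F}\mathbb G_m$ and apply the norm. We find that for $\mathbb G_m$ the cycle with value $1$ at Frobenius goes to an element of valuation $-1$ modulo $[E:F]$. This accounts for the inverse in the definition of $\langle\psi,\mu\rangle$.
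\end{remark}

\end{document}
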